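# The Regularized Entanglement of Purification Is Not Additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularized entanglement of purification $E_P^\infty$ is the number of ebits per copy that two parties need to generate a bipartite quantum state with a vanishing rate of communication. It is the quantum counterpart of Wyner's common information, which is additive over independent sources. Chen and Winter asked in 2012 whether $E_P^\infty$ is additive. We prove that it is not. For every $\epsilon>0$ we give explicit states $\sigma$ and $\rho$ with $E_P^\infty(\sigma\otimes\rho)\le E_P^\infty(\sigma)+E_P^\infty(\rho)-\frac12+\epsilon$. As with the common information dimension, we split each cost into a dimension term and a bounded term. The dimension terms add, and the bounded terms do not. As consequences, the additivity violation of the entanglement of purification can be proportional to the number of qubits, and a state that is useless for dense coding can increase the asymptotic dense coding advantage of another state.

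## I. Introduction

Two separated parties who want to produce correlated outputs must share some resource in advance. For classical outputs and shared random bits, the optimal rate is Wyner's common information [1]. For quantum outputs and shared entanglement, Terhal, Horodecki, Leung and DiVincenzo [2] showed that the optimal rate is $E_P^\infty$, the regularization of the entanglement of purification $E_P$.

Two additivity questions arise. The first is whether $E_P=E_P^\infty$, and it was recently answered in the negative [3]. The second concerns the operational rate itself:

$$E_P^\infty(\sigma\otimes\rho)\overset{?}{=}E_P^\infty(\sigma)+E_P^\infty(\rho).\tag{1}$$

It asks whether two independent sources can be cheaper to generate together than apart, even when each is already coded optimally over long blocks. Chen and Winter posed (1) in [4], and as far as we know it has remained open. A counterexample needs lower bounds that hold at every block length, but that stop holding once a second source is present.

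Our accounting of costs parallels the common information dimension of Li, Hanna, Diggavi and Fragouli [5]. They divide the shared resource into a part measured by its dimension and a part of finite entropy, and they bound the first part by a rank argument. We use sources in which the dimension part is so expensive that no good protocol can afford a spare dimension. The second source then supplies one for free.

The following example shows the mechanism. There are $m$ slots, and each holds a maximally mixed $d$-level system, except for one blank slot $\theta$. Two slots, one of them $\theta$, go to Alice. The others go to Bob, who is not told which of Alice's slots is blank. To keep his entropy low, Bob should hold the purifying partners of all $m-1$ occupied slots. This leaves a hole at position $\theta$, and a hole that Bob can see adds one bit to his entropy. Filling the hole with noise would hide it, at the much higher price of $\log d$ bits.

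Now add a second source, in which one $d$-level system goes to Alice or to Bob with equal amplitude. Its cost is the same whichever party holds the purifying partner, so that partner can fill the hole. Half of the time it looks like noise to Bob, and half a bit is saved. The main work is to prove that no protocol for the first source alone, on any number of copies, can hide the holes.

**Contributions.**

- We disprove (1) with explicit states (Theorem 1). A single copy of the pair already beats the sum of the two asymptotic rates.
- We determine the two separate rates to within $\epsilon$, and the joint rate to within half a bit (Theorem 2). The converse rests on a four-cycle inequality for fidelities (Lemma 2).
- We show that $2E_P(\omega)-E_P(\omega\otimes\omega)$ and $E_P(\omega)-E_P^\infty(\omega)$ can be of order $\log\dim\omega$, the largest possible order (Corollary 1).
- We show that the regularized dense coding advantage is not additive (Corollary 2).

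**Paper organization.** Section II covers earlier work and the facts we use. Section III defines the two sources. Section IV states and proves the main results, and Section V relates them to dimension. Section VI concludes. The Appendix proves the lemmas and corollaries.

## II. Related Work and Preliminaries

### A. Entanglement of Purification

For a state $\omega_{AB}$, define [2]

$$E_P(\omega)=\inf_{\Psi}S(BB')_\Psi,\qquad E_P^\infty(\omega)=\lim_{n\to\infty}\tfrac1nE_P(\omega^{\otimes n}),$$

where $\Psi_{AA'BB'}$ ranges over purifications of $\omega$ with finite-dimensional $A'$ and $B'$. Products of purifications show that $E_P$ is subadditive, so $E_P^\infty\le E_P$. Giving the whole purifying system to Alice shows that $E_P\le S(B)$. The quantity $E_P^\infty$ also gives the visible compression rate of mixed states [6], and it is tied to the capacity of dense coding with noisy entanglement [7], [8].

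Chen and Winter [4] proved that $E_P^\infty-S$ is convex and used this to give numerical evidence that $E_P\ne E_P^\infty$. Krohn-Grimberghe [3] gave the first rigorous proof, for a two-qubit Werner state. Further nonadditivity results treat Werner states [9], Rényi orders [10] and visible compression [11]. An inequality $E_P^\infty(\omega)<E_P(\omega)$ does not decide (1), since $E_P^\infty$ is always additive on copies of a single state.

Some regularized channel capacities are known to be nonadditive. Smith and Yard [12] proved this for the quantum capacity, and Li, Winter, Zou and Guo [13] and Smith and Smolin [14] proved it for the private capacity. We take from this line of work the idea of a 50% erasure partner. Those constructions prepare an entangled input for two channels, a freedom that is absent when the target state is prescribed. Our use of a maximally mixed filler was also suggested by the observation of Beigi and Gohari [15] that quantum auxiliary systems can outperform classical ones.

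### B. Dimension

In [5], the shared randomness is a pair $(V,W)$ with $H(V)<\infty$, and only the dimension of $W$ is counted. For jointly Gaussian $X,Y$ and linear $W$, the least dimension is $\operatorname{rank}\Sigma_X+\operatorname{rank}\Sigma_Y-\operatorname{rank}\Sigma$. After quantization with step $1/d$, Wyner's common information equals this dimension times $\log d$ to first order. We borrow the splitting. We do not use the theorems of [5].

### C. Standard Facts

All systems are finite dimensional and logarithms have base 2. We write $F(\alpha,\beta)=\|\sqrt\alpha\sqrt\beta\|_1$ for positive operators. The first four facts below can be found in [16].

- **(F1)** Weak monotonicity: $S(AC)+S(BC)\ge S(A)+S(B)$.
- **(F2)** If $A_1,\dots,A_r$ are in a product state, then $\sum_jI(A_j:C)\le I(A_1\cdots A_r:C)\le2S(C)$.
- **(F3)** $S(\sum_jp_j\omega_j)\le H(p)+\sum_jp_jS(\omega_j)$, with equality if the supports are orthogonal.
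- **(F4)** Uhlmann's theorem: for vectors $\phi,\phi'$ on $AC$, normalized or not, some unitary $G$ on $C$ satisfies $\langle\phi'|G|\phi\rangle=F(\phi_A,\phi'_A)$.
- **(F5)** The cutoff rate bound [17]: the Holevo information of an ensemble $\{p_j,\omega_j\}$ is at least $-\log\sum_{j,k}p_jp_kF(\omega_j,\omega_k)$.

To see (F5), put $\bar\omega=\sum_jp_j\omega_j$. Monotonicity of the Petz–Rényi divergence in its order gives $D(\omega_j\|\bar\omega)\ge-2\log\operatorname{tr}\sqrt{\omega_j}\sqrt{\bar\omega}$. By Jensen's inequality and Cauchy–Schwarz, the Holevo information is at least $-\log\operatorname{tr}(\sum_jp_j\sqrt{\omega_j})^2$. Finally, $\operatorname{tr}\sqrt\alpha\sqrt\beta\le F(\alpha,\beta)$.

## III. Notation and Definitions

**Notation.** Fix integers $m\ge5$ and $d\ge2$, and put

$$\ell=\log d,\qquad \mu=\log\tbinom m2 .$$

A *qudit* is a copy of $\mathbb C^d$, and $\Phi$ is a maximally entangled state of two qudits. We write $h$ for the binary entropy, $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\|\cdot\|_\infty$ for the operator norm. A subscript naming a system denotes a marginal.

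Let $R=R_1\cdots R_m$ consist of $m$ qudits, called *slots*. For $\theta\in[m]$, let

$$\tau_\theta=|0\rangle\langle0|_{R_\theta}\otimes\bigotimes_{j\ne\theta}\frac{I_{R_j}}d .$$

For a two-element set $Y\subset[m]$, let $P_Y:R\to A_2B_2$ be the unitary that places $R_Y$ in $A_2$ and $R_{Y^c}$ in $B_2$, each in increasing order of the index. Define the isometry

$$U_\theta=\frac1{\sqrt{m-1}}\sum_{Y\ni\theta}|Y\rangle_{A_1}|Y\rangle_{B_1}\otimes P_Y .$$

**Definition 1.** The *blank-slot state* on $A=A_0A_1A_2$ and $B=B_1B_2$ is

$$\sigma=\frac1m\sum_{\theta\in[m]}|\theta\rangle\langle\theta|_{A_0}\otimes U_\theta\tau_\theta U_\theta^\dagger .$$

The sets $Y$ appear in superposition. Hence the purifying system knows $\theta$ but has no information about the other element of $Y$.

**Definition 2.** Let $X$ be a qudit, and let both parties have the space $\mathbb C^d\oplus\mathbb C|\!\perp\rangle$. With the isometry $U|x\rangle=(|x\rangle|\!\perp\rangle+|\!\perp\rangle|x\rangle)/\sqrt2$, the *erasure state* is $\rho=U(I_X/d)U^\dagger$.

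For $n$ copies of $\sigma$, the slots are indexed by $[n]\times[m]$, and $R$ denotes all of them. We identify $\theta=(\theta_1,\dots,\theta_n)$ and $Y=(Y_1,\dots,Y_n)$ with sets of $n$ and $2n$ slots. The symbols $\tau_\theta$ and $U_\theta$ then denote tensor products. Thus $\tau_\theta=\Pi_\theta/N$, where $\Pi_\theta$ projects the slots in $\theta$ onto $|0\rangle$, and

$$N=\operatorname{rank}\Pi_\theta=d^{(m-1)n}.$$

As random variables, the $Y_i$ are independent uniform pairs, and each $\theta_i$ is chosen uniformly from $Y_i$, independently of the other copies.

## IV. Nonadditivity of the Regularized Entanglement of Purification

### A. Main Results

For $\epsilon\in(0,\frac12)$, choose $\gamma\in(0,\frac12)$ with $h(\gamma)\le\epsilon/2$, and put $c=\lceil4/\epsilon\rceil$. We call $m,d$ *large for* $\epsilon$ if

$$m,d\ \ge\ 2^{50c/\gamma}.\tag{2}$$

**Theorem 1.** *If $m,d$ are large for $\epsilon$, then*

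$$E_P^\infty(\sigma\otimes\rho)\le E_P(\sigma\otimes\rho)\le E_P^\infty(\sigma)+E_P^\infty(\rho)-\tfrac12+\epsilon .$$

Theorem 1 follows directly from the next result, which estimates each term.

**Theorem 2.** *If $m,d$ are large for $\epsilon$, then:*

1. $E_P^\infty(\rho)=1+\frac12\ell$;
2. $\mu+\ell+1-\epsilon\le E_P^\infty(\sigma)\le\mu+\ell+1$;
3. $\mu+\frac32\ell+1\le E_P^\infty(\sigma\otimes\rho)\le E_P(\sigma\otimes\rho)\le\mu+\frac32\ell+\frac32$.

Part 1 is a special case of a result of Christandl and Winter [18] on states supported on the symmetric subspace. We include its short proof.

Because the violation concerns regularized rates, it grows linearly under tensor powers.

**Corollary 1.** *There are a constant $c_0>0$ and bipartite states $\omega_t$ of dimension $D_t\to\infty$ such that*

$$E_P(\omega_t\otimes\omega_t)\le2E_P(\omega_t)-c_0\log D_t .$$

*In particular, $E_P(\omega_t)-E_P^\infty(\omega_t)\ge\frac{c_0}2\log D_t$.*

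The order is optimal because $0\le E_P(\omega_t)\le\log D_t$. Unbounded violations were recently found for the Holevo information [19]. We know of no earlier violation of this order for $E_P$.

The dense coding advantage of a state $\omega_{CB}$ is [8]

$$\Delta(\omega)=S(B)-\inf_{\Lambda}S\big((\Lambda\otimes\mathrm{id}_B)(\omega)\big),$$

where $\Lambda$ ranges over channels on $C$ with any finite output dimension. Let $\Delta^\infty$ be its regularization. Let $\sigma'$ and $\rho'$ be the $CB$ marginals of purifications of $\sigma$ and $\rho$ on $ABC$.

**Corollary 2.** *If $m,d$ are large for $\epsilon$, then $\Delta^\infty(\rho')=0$ and $\Delta^\infty(\sigma'\otimes\rho')\ge\Delta^\infty(\sigma')+\frac12-\epsilon$.*

### B. Proof of Theorem 2

**The erasure state.** Every purification of $\rho^{\otimes n}$ has the form $U^{\otimes n}\psi$, where $\psi$ is a vector on $X_1\cdots X_nA'B'$ whose $X$ marginal is maximally mixed. Let $\Omega\subseteq[n]$ be the uniformly random set of copies whose qudit goes to Bob. Alice's system determines $\Omega$, so Bob's state is block diagonal in $\Omega$. By (F3),

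$$S(BB')=n+\mathbb E\,S(X_\Omega B').$$

By (F1), $S(X_\Omega B')+S(X_{\Omega^c}B')\ge n\ell$. Since $\Omega$ and $\Omega^c$ have the same law, $S(BB')\ge n(1+\ell/2)$. The matching upper bound is $S(B)_\rho=1+\ell/2$. This proves part 1.

**The joint protocol.** Let $B'=B'_1\cdots B'_m$ consist of $m$ qudits, and put

$$\psi_\theta=|0\rangle_{R_\theta}\otimes\Phi_{XB'_\theta}\otimes\bigotimes_{j\ne\theta}\Phi_{R_jB'_j}.$$

The $RX$ marginal of $\psi_\theta$ is $\tau_\theta\otimes I/d$. Hence

$$m^{-1/2}\sum_\theta|\theta\rangle_{A_0}|\theta\rangle_{A'}(U_\theta\otimes U)\psi_\theta$$

purifies $\sigma\otimes\rho$. Bob's state is block diagonal in $Y$ and in the location of $X$. These labels are independent and uniform, so they contribute $\mu+1$ bits. In every block, the pairs $R_jB'_j$ with $j\notin Y$ are pure. The rest of the block depends on who receives $X$.

- If Alice receives $X$, then $B'_Y$ is maximally mixed for either value of $\theta\in Y$. The entropy is $2\ell$.
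- If Bob receives $X$, then $XB'_Y$ is in a mixture of two states of entropy $\ell$, one for each $\theta\in Y$. The entropy is at most $\ell+1$.

The total is at most $\mu+1+\frac12(2\ell)+\frac12(\ell+1)$, which is the upper bound in part 3.

For $\sigma$ alone, replace $\Phi_{XB'_\theta}$ by $|0\rangle_{B'_\theta}$. Each block is then a mixture of two states of entropy $\ell$, which gives the upper bound in part 2. The lower bound in part 3 is not needed for Theorem 1, and it is proved in Appendix A.

**The converse for the blank-slot state.** Let $\Psi$ be any purification of $\sigma^{\otimes n}$. Expanding in the basis of $A_0$ gives

$$\Psi=m^{-n/2}\sum_\theta|\theta\rangle_{A_0}\,U_\theta\psi_\theta ,$$

where $\psi_\theta$ is a unit vector on $RA'B'$ with $R$ marginal $\tau_\theta$. Write $Q=B_2B'$. Alice holds both $\theta$ and a copy of $Y$, so Bob's state is

$$\mathbb E_{\theta,Y}\Big[\,|Y\rangle\langle Y|\otimes(\psi_\theta)_{R_{Y^c}B'}\Big].$$

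Adjoining $\theta$ as a classical variable, we obtain

$$S(BB')=n\mu+S(Q|Y\theta)+I(\theta:Q|Y).\tag{3}$$

The second term on the right is the dimension term. The third lies between $0$ and $n$, and it measures how well Bob sees the blank slots. We compare the two through

$$q=\mathbb E_\theta\,S(A')_{\psi_\theta}.$$

The first lemma shows that the protocol pays almost in full for $q$.

**Lemma 1.** $\;S(Q|Y\theta)\ge n\ell+\big(1-\frac2{m-1}\big)q$.

The second lemma is the core of the proof. It says that blank slots cannot be hidden when $A'$ is small. It puts no restriction on $B'$.

**Lemma 2.** *Let $\dim A'=K$. For each $\theta\in[m]^n$, let $\phi_\theta$ be a vector on $RA'B'$ with $(\phi_\theta)_R\le\tau_\theta$, and let $\beta_{\theta,Y}$ be its marginal on $R_{Y^c}B'$. Given $Y$, draw $\theta$ and $\theta'$ independently and uniformly from $Y_1\times\dots\times Y_n$. Put $J=\{i:\theta_i\ne\theta'_i\}$ and $p=2/(m-2)$. Then, for every value of $J$,*

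$$\Big(\mathbb E\big[F(\beta_{\theta,Y},\beta_{\theta',Y})\,\big|\,J\big]\Big)^4\le K^2\,2^n\,p^{|J|/14}+K^5\,d^{-|J|/2}.$$

The third lemma converts this into a bound on information.

**Lemma 3.** *If $m,d$ are large for $\epsilon$ and $q\le2n$, then $I(\theta:Q|Y)\ge(1-\epsilon)n-3$.*

We now finish the proof. If $q>2n$, then (3) and Lemma 1 give $S(BB')\ge n(\mu+\ell+1)$, because $m\ge5$. If $q\le2n$, then (3) and Lemmas 1 and 3 give $S(BB')\ge n(\mu+\ell+1-\epsilon)-3$. Therefore, for every $n$,

$$E_P(\sigma^{\otimes n})\ge n(\mu+\ell+1-\epsilon)-3 .$$

Dividing by $n$ and letting $n\to\infty$ proves the lower bound in part 2. ∎

## V. The Relation Between the Violation and Dimension

Fix $\epsilon$ and a large $m$, and let $d\to\infty$. Theorem 2 gives

$$\frac{E_P^\infty(\sigma)}{\log d}\to1,\qquad\frac{E_P^\infty(\rho)}{\log d}\to\frac12,\qquad\frac{E_P^\infty(\sigma\otimes\rho)}{\log d}\to\frac32 .$$

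These limits play the role of the common information dimension, and they add, as the ranks in [5] do. The violation lies entirely in the bounded term. The dimension term is what forces the first source to pay that bounded term when it is alone.

**Remark 1.** Lemma 2 needs the restriction on $A'$. If each hole in $B'$ is filled with half of a maximally entangled pair shared with $A'$, then $K=d^n$ and every fidelity equals 1. By Lemma 1, this costs about $n\ell$ bits and saves at most $n$. In the joint protocol, the qudit $X$ plays the part of $A'$ half of the time, and its cost is already included in $E_P^\infty(\rho)$.

**Remark 2.** The first source could fill its holes with the partners of its own slots. Bob receives such a slot with probability $1-1/(m-1)$, so this rarely hides a hole. Lemma 2 shows that coding across copies does not change the conclusion.

**Remark 3.** The states are explicit but very large. For $\epsilon=\frac14$ we may take $\gamma=\frac1{64}$ and $c=16$, so (2) asks for $m,d\ge2^{51200}$. The constant $c_0$ is correspondingly small. We have not tried to optimize either.

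## VI. Conclusions and Open Questions

We showed that two independent quantum sources can be strictly cheaper to generate together than apart, which answers the question of Chen and Winter. The same example gives violations of optimal order for $E_P$, and it activates the dense coding advantage.

Our proof leaves several questions open. Is $E_P^\infty$ additive on classical distributions, or on classical-quantum states? Can two states that both have $\Delta^\infty=0$ have a positive advantage together? How small can a counterexample to (1) be, and how large can the ratio of its two sides be?

## Appendix

### A. Proofs of Lemma 1 and of the Lower Bound in Theorem 2, Part 3

Fix $\theta$ and put $Y^*=Y\setminus\theta$. In each copy, $Y^*$ contains one slot, uniform among the $m-1$ occupied slots. Order the occupied slots of each copy cyclically. Shifting all elements of $Y^*$ by $0,1,\dots,m-2$ steps gives $m-1$ disjoint sets, each distributed as $Y^*$. The slots are in a product state, so (F2) gives, for any system $C$ disjoint from $R$,

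$$\mathbb E\,I(R_{Y^*}:C)\le\frac{I(R:C)}{m-1}.$$

The blank slots are pure and $S(R_{Y^*})=n\ell$. Hence

$$\mathbb E\,S(R_YC)\ge n\ell+S(C)-\frac{I(R:C)}{m-1}.\tag{4}$$

*Proof of Lemma 1.* Since $\psi_\theta$ is pure, $S(R_{Y^c}B')=S(R_YA')$. Apply (4) with $C=A'$, use $I(R:A')\le2S(A')$, and average over $\theta$. ∎

*Proof of the lower bound in part 3.* As in Section IV, a purification of $(\sigma\otimes\rho)^{\otimes n}$ yields unit vectors $\psi_\theta$ on $RX_1\cdots X_nA'B'$ whose $RX$ marginal is $\tau_\theta\otimes I/d^n$. Let $\Omega$ now be the set of copies whose qudit goes to Alice. Bob's state is block diagonal in $Y$ and $\Omega$. Concavity of the entropy and purity of $\psi_\theta$ give

$$S(BB')\ge n(\mu+1)+\mathbb E\,S(R_YX_\Omega A')_{\psi_\theta}.$$

Fix $\theta$, and put $s_\Omega=S(X_\Omega A')$ and $u=\mathbb E_\Omega\, s_\Omega-n\ell/2$. By (F1),

$$S(RX_\Omega A')+s_{\Omega^c}\ge S(R)+n\ell .$$

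Equivalently, $I(R:X_\Omega A')\le s_\Omega+s_{\Omega^c}-n\ell$. Averaging over $\Omega$ gives $0\le\mathbb E\,I(R:X_\Omega A')\le2u$. Now (4), with $C=X_\Omega A'$, yields

$$\mathbb E\,S(R_YX_\Omega A')\ge\tfrac32n\ell+\Big(1-\frac2{m-1}\Big)u\ge\tfrac32n\ell .\qquad∎$$

### B. Proof of Lemma 2

Steps 2 and 3 adapt the classical method of controlling a correlation by four-cycles [20].

**Step 1: conditioning.** Besides $J$, condition on the common values $\theta_i=\theta'_i$ for $i\notin J$. It suffices to prove the bound under this finer conditioning. Let $\Sigma$ be the resulting expected fidelity.

All vectors that now occur equal $|0\rangle$ on the slots $(i,\theta_i)$ with $i\notin J$, and these slots always lie in $Y$. We delete them. This changes neither the operators $\beta_{\theta,Y}$ nor the rank $N$ of $\Pi_\theta$. The copies are independent, with the following laws.

- For $i\in J$, $(\theta_i,\theta'_i)$ is a uniform ordered pair of distinct elements, and $Y_i=\{\theta_i,\theta'_i\}$.
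- For $i\notin J$, $Y_i$ is a single slot, uniform among the $m-1$ remaining slots of that copy.

Write $\phi_\theta$ as a matrix $M_\theta$ with rows indexed by $RA'$ and columns indexed by $B'$. Then $M_\theta M_\theta^\dagger=(\phi_\theta)_{RA'}$. Every positive operator on $RA'$ satisfies $\alpha\le K\,\alpha_R\otimes I_{A'}$. The hypothesis therefore gives

$$M_\theta=\Pi_\theta M_\theta,\qquad\|M_\theta\|_2\le1,\qquad\|M_\theta\|_\infty^2\le K/N.\tag{5}$$

By (F4), for each $(\theta',\theta,Y)$ there is a unitary $G$ on $R_YA'$ that attains the fidelity. Put

$$g(\theta',\theta,Y)=\Pi_{\theta'}\,G\,\Pi_\theta .$$

This is a contraction acting only on $R_YA'$, and $\Sigma=\mathbb E\operatorname{tr}(M_{\theta'}^\dagger\,g\,M_\theta)$.

**Step 2: two applications of Cauchy–Schwarz.** Let $(\tilde\theta,\tilde Y)$ be a conditionally independent copy of $(\theta,Y)$ given $\theta'$. Put

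$$g=g(\theta',\theta,Y),\qquad\tilde g=g(\theta',\tilde\theta,\tilde Y),\qquad T=\tilde g^\dagger g .$$

Using (5),

$$\Sigma^2\le\mathbb E\,\big\|\mathbb E[gM_\theta\mid\theta']\big\|_2^2=\mathbb E\operatorname{tr}\big(M_\theta M_{\tilde\theta}^\dagger\,T\big)\le\sqrt{K/N}\;\mathbb E\,\big\|\mathbb E[T\mid\theta,\tilde\theta]\big\|_2 .$$

Next let $(\theta'',Y',\tilde Y')$ be a conditionally independent copy of $(\theta',Y,\tilde Y)$ given $(\theta,\tilde\theta)$, and let $T'$ be the corresponding operator. Squaring again gives

$$\Sigma^4\le\frac KN\,\mathbb E\,\big|\operatorname{tr}(T'^\dagger T)\big|.\tag{6}$$

Both $T$ and $T'$ are contractions, with $T=T\Pi_\theta$ and $T'=T'\Pi_\theta$. Their ranks on $RA'$ are at most $KN$, so

$$|\operatorname{tr}(T'^\dagger T)|\le KN.\tag{7}$$

**Step 3: coincidences are rare.** Call a copy $i\in J$ *bad* if $\theta_i=\tilde\theta_i$ or $\theta'_i=\theta''_i$. Call a copy $i\notin J$ *bad* if $Y_i=\tilde Y_i$. Let $\nu$ be the number of bad copies.

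The events $\theta_i=\tilde\theta_i$ (for $i\in J$) and $Y_i=\tilde Y_i$ (for $i\notin J$) have probability $1/(m-1)$. For $i\in J$, given $(\theta_i,\tilde\theta_i)$, the variables $\theta'_i$ and $\theta''_i$ are independent and uniform outside $\{\theta_i,\tilde\theta_i\}$. They agree with probability at most $1/(m-2)$. So the copies are bad independently, each with probability at most $p$. A union bound over the set of bad copies gives

$$\Pr\big[\nu\ge|J|/14\big]\le2^n\,p^{|J|/14}.\tag{8}$$

**Step 4: the rank count.** Let

$$Z=\{(i,\theta'_i): i\in J\text{ is not bad}\},\qquad\text{so that }|Z|\ge|J|-\nu .$$

For $i\in J$, the operator $T'$ acts only on the slots $\theta_i,\tilde\theta_i,\theta''_i$ of copy $i$. If $i$ is not bad, then $\theta'_i$ differs from all three. Hence $T'=I_Z\otimes T''$, where $T''$ is a contraction of rank at most $KNd^{-|Z|}$. It follows that

$$|\operatorname{tr}(T'^\dagger T)|=|\operatorname{tr}(T''^\dagger\operatorname{tr}_ZT)|\le KNd^{-|Z|}\,\|\operatorname{tr}_ZT\|_\infty.\tag{9}$$

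We now bound $\|\operatorname{tr}_ZT\|_\infty$. Since $Z\subseteq\theta'$, both $g$ and $\tilde g$ leave the slots of $Z$ in the state $|0\rangle$. With $z$ running over a basis of $R_Z$, write

$$g=\sum_z|0\rangle\langle z|\otimes a_z,\qquad\tilde g=\sum_z|0\rangle\langle z|\otimes b_z .$$

The inequalities $gg^\dagger\le I$ and $\tilde g\tilde g^\dagger\le I$ give

$$\sum_za_za_z^\dagger\le I,\qquad\sum_zb_zb_z^\dagger\le I .$$

Also, $\operatorname{tr}_ZT=\sum_zb_z^\dagger a_z$.

The operators $a_z$ act on $R_{Y\setminus Z}A'$, and the operators $b_z$ act on $R_{\tilde Y\setminus Z}A'$. Let $O$ be the system they share, which consists of $A'$ and the slots in $(Y\cap\tilde Y)\setminus Z$. A copy that is not bad contributes no such slot, and a bad copy contributes at most two. Thus

$$\dim O\le Kd^{2\nu}.$$

Expand in a basis of $O$:

$$a_z=\sum_{r,s}|r\rangle\langle s|\otimes a_z^{rs},\qquad b_z=\sum_{r,t}|r\rangle\langle t|\otimes b_z^{rt}.$$

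Compressing the two operator inequalities to the basis vector $|r\rangle$ shows that $\sum_za_z^{rs}(a_z^{rs})^\dagger\le I$ and $\sum_zb_z^{rt}(b_z^{rt})^\dagger\le I$. The operators $a_z^{rs}$ and $(b_z^{rt})^\dagger$ act on disjoint systems, so they commute. Therefore

$$\operatorname{tr}_ZT=\sum_{r,s,t}|t\rangle\langle s|\otimes\sum_za_z^{rs}\,(b_z^{rt})^\dagger .$$

Each inner sum is the product of the row of operators $(a_z^{rs})_z$ with the adjoint of the row $(b_z^{rt})_z$. Both rows are contractions, so each inner sum has norm at most 1. Hence $\|\operatorname{tr}_ZT\|_\infty\le(\dim O)^3\le K^3d^{6\nu}$, and (9) becomes

$$|\operatorname{tr}(T'^\dagger T)|\le K^4N\,d^{\,7\nu-|J|}.\tag{10}$$

**Step 5: conclusion.** In (6), use (7) and (8) on the event $\nu\ge|J|/14$, and use (10) on its complement. This gives

$$\Sigma^4\le K^2\,2^np^{|J|/14}+K^5d^{-|J|/2}.\qquad∎$$

### C. Proof of Lemma 3

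Put $K=2^{cn}$. Let $\Gamma_\theta$ be the spectral projector of $(\psi_\theta)_{A'}$ onto the eigenvalues that are at least $1/K$. It has rank at most $K$. Put

$$\phi_\theta=\Gamma_\theta\psi_\theta,\qquad\eta_\theta=1-\|\phi_\theta\|^2 .$$

Every discarded eigenvalue $\lambda$ satisfies $\log(1/\lambda)>cn$. Hence $\eta_\theta\le S(A')_{\psi_\theta}/(cn)$, and

$$\mathbb E\,\eta_\theta\le\frac q{cn}\le\frac\epsilon2 .$$

We have $(\phi_\theta)_R\le\tau_\theta$. Identify the range of each $\Gamma_\theta$ with a subspace of one fixed space of dimension $K$. This does not change the marginals on $RB'$, so Lemma 2 applies to the vectors $\phi_\theta$.

By (2), $p\le4/m\le2^{-42c/\gamma}$ and $d\ge2^{50c/\gamma}$. For $|J|\ge\gamma n$, the bound in Lemma 2 is therefore at most

$$2^{(2c+1-3c)n}+2^{(5c-25c)n}\le2\cdot2^{-4n},$$

since $c\ge5$. So the conditional expected fidelity is at most $2\cdot2^{-n}$.

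Let $\hat Q$ be a system in the normalized state

$$\hat\beta_{\theta,Y}=\beta_{\theta,Y}\oplus\eta_\theta|\theta\rangle\langle\theta| .$$

For $\theta\ne\theta'$, we have $F(\hat\beta_{\theta,Y},\hat\beta_{\theta',Y})=F(\beta_{\theta,Y},\beta_{\theta',Y})$. The set $J$ is uniform among the subsets of $[n]$, so $\Pr[|J|<\gamma n]\le2^{-n+nh(\gamma)}$. Bounding the fidelity by 1 on that event gives

$$\mathbb E\,F(\hat\beta_{\theta,Y},\hat\beta_{\theta',Y})\le2^{-n}\big(2^{nh(\gamma)}+2\big)\le3\cdot2^{-(1-\epsilon/2)n}.$$

Apply (F5) for each $Y$, and then Jensen's inequality. Since $H(\theta|Y)=n$, we obtain

$$S(\theta|\hat QY)\le\frac{\epsilon n}2+\log3.\tag{11}$$

It remains to pass from $\hat Q$ to $Q$. Let $\iota\in\{0,1\}$ be the outcome of measuring $\{\Gamma_\theta,I-\Gamma_\theta\}$ on $A'$, with $\iota=0$ for $\Gamma_\theta$. This measurement does not change the state of $\theta YQ$. By construction,

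$$S(\theta|\hat QY)=\Pr[\iota=0]\;S(\theta|QY,\iota=0).$$

The variable $\iota$ is a classical bit, $\Pr[\iota=1]\le\epsilon/2$, and $\theta$ takes $2^n$ values given $Y$. Using (11),

$$S(\theta|QY)\le1+S(\theta|QY\iota)\le1+S(\theta|\hat QY)+\frac{\epsilon n}2\le\epsilon n+3 .$$

Therefore $I(\theta:Q|Y)=n-S(\theta|QY)\ge(1-\epsilon)n-3$. ∎

### D. Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* We use a direct sum, as Fukuda and Wolf [21] do for channels. Suppose that states $\alpha_j$ are supported on subspaces that are mutually orthogonal for Alice and also for Bob. Then

$$E_P\Big(\bigoplus_jp_j\alpha_j\Big)=H(p)+\sum_jp_jE_P(\alpha_j).\tag{12}$$

Indeed, the components of a purification in these subspaces purify the $\alpha_j$, and Bob's state is the direct sum of their marginals. This gives "$\ge$" by (F3). For "$\le$", superpose purifications of the $\alpha_j$ and put a copy of $j$ in $A'$.

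Fix $m,d$ large for $\epsilon=\frac14$. Put

$$\omega_t=\tfrac12\sigma^{\otimes t}\oplus\tfrac12\rho^{\otimes t},\qquad e_t=E_P(\sigma^{\otimes t})+E_P(\rho^{\otimes t}).$$

By (12), $E_P(\omega_t)=1+e_t/2$. By subadditivity and Theorem 1,

$$E_P(\sigma^{\otimes t}\otimes\rho^{\otimes t})\le t\big(E_P^\infty(\sigma)+E_P^\infty(\rho)-\tfrac14\big)\le e_t-\tfrac t4 .$$

Applying (12) to the four summands of $\omega_t\otimes\omega_t$ gives

$$E_P(\omega_t\otimes\omega_t)\le2+\tfrac14(2e_t)+\tfrac12\big(e_t-\tfrac t4\big)=2E_P(\omega_t)-\tfrac t8 .$$

Since $\log D_t=O(t)$, the first claim follows. The second follows from $E_P^\infty(\omega_t)\le\frac12E_P(\omega_t\otimes\omega_t)$. ∎

*Proof of Corollary 2.* For a pure state on $ABC$, the purifications of the $AB$ marginal arise from isometries $C\to A'B'$. These isometries are the dilations of channels $C\to B'$. This gives the identity of Horodecki and Piani [8],

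$$\Delta(\omega_{CB})=S(B)-E_P(\omega_{AB}).$$

Regularizing, $\Delta^\infty(\omega_{CB})=S(B)-E_P^\infty(\omega_{AB})$. Part 1 of Theorem 2 gives $\Delta^\infty(\rho')=0$. Since $S(B)$ is additive, Theorem 1 gives the remaining inequality. ∎
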